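\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gf}{\mathsf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hn}{\mathbf{H}}
\newcommand{\Yn}{\mathbf{Y}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[The smoothable component at a monomial ideal]{The smoothable component of the Hilbert scheme of points at a monomial ideal}
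\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hn$ be the Hilbert scheme of $n$ points of affine $r$-space over an algebraically closed field, and $\Yn$ its smoothable component. For $r=3$ we prove that $\Yn$ and $\Hn$ have the same tangent space at every monomial ideal; thus Huibregtse's compound boxes are exactly the nonsingular monomial points of $\Yn$. For $r\ge4$ the two tangent spaces can differ, and $\Yn$ can be nonsingular where $\Hn$ is singular. For every $r$ we determine the monomial ideals at which the branch of $\Yn$ containing the distractions is nonsingular: they are those whose staircase has no centrally symmetric configuration of a certain kind. We also show, answering a question of Huibregtse, that $\Hn$ is nonsingular at a monomial ideal as soon as all non-standard arrows vanish.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of results}

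Fix an algebraically closed field $\gf$, of arbitrary characteristic. Let $\Hn$ be the Hilbert scheme of ideals of colength $n$ in $\gf[\xx]=\gf[x_1,\dots,x_r]$. Its \textbf{smoothable component} $\Yn$ is the closure, with reduced structure, of the locus of $n$ distinct points; it has dimension $rn$. We identify monomials with points of $\NN^r$. A \textbf{basis set} is a nonempty finite set $\beta\subset\NN^r$ closed under passing to divisors. If $|\beta|=n$, the monomials outside $\beta$ span an ideal $I_\beta$, which defines a point $t_\beta\in\Yn$.

Huibregtse \cite{Hui}, extending the method of Haiman \cite{Hai}, describes the cotangent space of $\Hn$ at $t_\beta$ by classes of arrows that run from a point $d\notin\beta$ to a point $j\in\beta$. An arrow is \textbf{standard} if $j-d$ has exactly one negative coordinate. Let $\st(\beta)$ be the number of nonzero classes of standard arrows. He shows that $\st(\beta)\ge rn$, and that $\Hn$ is nonsingular at $t_\beta$ if and only if both of the following hold \cite[Theorems 4.1.3 and 5.1.1]{Hui}:
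\begin{enumerate}
\item[(a)] every non-standard arrow is zero in the cotangent space;
\item[(b)] $\st(\beta)=rn$.
\end{enumerate}
His main theorem says that for $r=3$ this happens exactly when $\beta$ is a \emph{compound box}, that is, is built from a box by repeatedly shifting along an axis and filling the gap with a box that is at least as wide in the other directions \cite[Theorem 10.3.1]{Hui}. He notes that (a) alone suffices when $r=3$, and leaves open whether it suffices in general. Still for $r=3$, Ramkumar and Sammartano \cite{RS} found a duality between the standard and non-standard parts of the tangent space. Jelisiejew, Ramkumar and Sammartano \cite{JRS} gave further characterizations of the nonsingular monomial points, and proved that the tangent space at a singular one has dimension at least $3n+6$.

All these results concern $\Hn$. But $\Hn$ is reducible for $r\ge3$ and $n$ large \cite{Iar}, so a singular point of $\Hn$ need not be singular on $\Yn$. No general equations for $\Yn$ are known, and even its tangent spaces are usually not understood \cite[Section 2.1]{Jel}. In this paper we carry the classification over to $\Yn$. In three variables the answer is complete (Theorem \ref{thm:three} and Corollary \ref{cor:three}):
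\[
r=3\quad\Rightarrow\quad T_{t_\beta}\Yn=T_{t_\beta}\Hn\ \text{ for every }\beta .
\]
In particular, $\Yn$ is nonsingular at $t_\beta$ if and only if $\beta$ is a compound box.

In arbitrary dimension, the distractions of $I_\beta$ single out one analytic branch of $\Yn$ at $t_\beta$, the \textbf{principal branch}, and hence one point $\tilde t_\beta$ of the normalization $\tilde\Yn$. By a \textbf{cube} we mean a product of subsets of $\NN$ with one or two elements each; its \textbf{antipodal map} $p\mapsto\bar p$ exchanges the two elements in every factor that has two. When a direction $i$ has been chosen, we write points of $\NN^r$ as $(p,s)$, where $s$ is the $i$-th coordinate, and put $\beta_s=\{p\mid(p,s)\in\beta\}$. We say that $\beta$ has a \textbf{symmetric cube} if, for some direction $i$, some $s<s'$ and some cube $Q\subset\NN^{r-1}$, the set
\[
Q\cap(\beta_s\setminus\beta_{s'})
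\]
is nonempty, different from $Q$, and invariant under the antipodal map. Our main result (Theorem \ref{thm:main}) is that, for every $r$,
\[
\begin{array}{rcl}
\text{the principal branch is nonsingular}&\Leftrightarrow&\tilde\Yn\text{ is nonsingular at }\tilde t_\beta\\
&\Leftrightarrow&\text{condition (b) holds}\\
&\Leftrightarrow&\beta\text{ has no symmetric cube.}
\end{array}
\]
We obtain the following as well.
\begin{description}
\item[Standard arrows] The nonzero standard classes are always linearly independent in the cotangent space of $\Yn$ (Theorem \ref{thm:indep}). Hence $\Yn$ is singular at $t_\beta$ whenever $\beta$ has a symmetric cube.
\item[Huibregtse's question] Condition (a) implies condition (b) in every dimension (Corollary \ref{cor:question}).
\item[Examples] For the ideal generated by the squares of the variables and the edges of a graph, the principal branch is nonsingular exactly when the graph has no triangle. For each $r\ge4$ there are infinitely many $\beta$ for which $\Yn$ is nonsingular at $t_\beta$ while $\dim T_{t_\beta}\Hn=rn+n/8$ (Section \ref{S:examples}).
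\end{description}
One point is left open. For $r\ge4$ we do not know whether $\Yn$ can have a second branch at $t_\beta$ when the principal one is nonsingular; see Subsection \ref{SS:open}.

The method is to pull back the cotangent sheaf of $\Hn$ to the affine space of all distractions of $I_\beta$. The resulting module is generated by arrows, and its torsion is exactly the span of the non-standard ones.

\begin{rem}
Several ingredients come from elsewhere. Distractions are due to Hartshorne \cite{Har}. Our module is the twisted conormal module of the polarization of $I_\beta$, and its fine grading is used in the spirit of Altmann and Christophersen \cite{AC}. Extending deformations across a set of large codimension goes back to Schlessinger \cite{Sch}. Subsets of a cube with no symmetric face are Lawrence's lopsided sets \cite{Law}, and Lemma \ref{lem:conn} adapts their known characterizations \cite{Law,BCDK} to $\NN^m$.
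\end{rem}

\subsection{Table of contents}
\begin{enumerate}
\item[1.] Introduction.
\item[2.] The distraction family and the principal branch.
\item[3.] The cotangent sheaf along the distraction family.
\item[4.] Standard arrows and the principal branch.
\item[5.] Symmetric cubes.
\item[6.] The tangent space of $\Yn$ in three variables.
\item[7.] Four or more variables.
\end{enumerate}

\section{The distraction family and the principal branch}

We recall the description of the cotangent space of $\Hn$, and then introduce the family that defines the principal branch.

\subsection{Arrows}

The ideals whose quotient has basis $\beta$ form an affine open set $\Spec R\subseteq\Hn$. Let $\mm\subset R$ be the ideal of $t_\beta$. An \textbf{arrow} is a pair $(d,j)$ with tail $d\in\NN^r\setminus\beta$ and head $j\in\beta$. It gives a function $c^d_j\in\mm$, the coefficient of $\xx^j$ in the normal form of $\xx^d$. There is always an $i$ with $d_i>j_i$; if there is only one, the arrow is $x_i$-\textbf{standard}.

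Two arrows lie in the same \textbf{class} if they are joined by unit translations through arrows. A class is \textbf{zero} if it contains an arrow with $j_i=0$ and $d-e_i\in\NN^r\setminus\beta$ for some $i$, where $e_i$ is the $i$-th unit vector. By \cite[Section 3]{Hui}, the image of $c^d_j$ in $\mm/\mm^2$ depends only on the class, it vanishes for zero classes, and the nonzero classes form a basis.

\subsection{The distraction family}

Choose integers $w_i$ with $\beta\subseteq\prod_i[0,w_i)$. Let
\[
P=\gf[\alpha_{i,s}\mid 1\le i\le r,\ 0\le s<w_i],\qquad D=\Spec P,
\]
and let $\nn\subset P$ be the ideal of the origin. Set $\alpha_{i,s}=0$ for $s\ge w_i$, and
\[
y_{i,s}=x_i-\alpha_{i,s},\qquad f_d=\prod_i\prod_{s<d_i}y_{i,s}\quad(d\in\NN^r).
\]
The $f_d$ form a $P$-basis of $P[\xx]$, and $x_if_d=f_{d+e_i}+\alpha_{i,d_i}f_d$. Hence the $f_d$ with $d\notin\beta$ span an ideal $J$, and $A=P[\xx]/J$ is $P$-free on the $f_j$ with $j\in\beta$. The monomials in $\beta$ are a basis too. We obtain a homomorphism $\varphi\colon R\to P$ with $\varphi^{-1}(\nn)=\mm$, and we also write $\varphi$ for the map $D\to\Hn$.

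Let $\Lambda=\gf[y_{i,s}\mid s<w_i]$, so that $P[\xx]=\Lambda[\xx]$ is a polynomial ring over $\Lambda$. The ideal $J$ is extended from the monomial ideal $J_0\subset\Lambda$ generated by the $f_d$ with $d\notin\beta$, $d\le w$. Thus $A=A_0[\xx]$, where $A_0=\Lambda/J_0$. Moreover,
\begin{equation}\label{E:primes}
J_0=\bigcap_{p\in\beta}\pp_p,\qquad \pp_p=(y_{1,p_1},\dots,y_{r,p_r}).
\end{equation}
Indeed, if $d\le w$ is largest such that $f_d$ divides a given monomial, then that monomial belongs to either side exactly when $d\notin\beta$.

\subsection{Patterns}\label{SS:patterns}

Let $E_i\subseteq[0,w_i)$ be sets of integers such that $\beta$ meets $\prod E_i$. Numbering each $E_i$ in increasing order turns $\beta\cap\prod E_i$ into a basis set $\beta_E\subseteq\prod[0,|E_i|)$, which we call a \textbf{pattern} of $\beta$. By (\ref{E:primes}), once the $y_{i,s}$ with $s\notin E_i$ are inverted, $J_0$ becomes the extension of the corresponding ideal for $\beta_E$.

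It follows that the fiber of our family over a closed point $\alpha\in D$ is a disjoint union of translates of the monomial schemes of patterns $\beta_E$; here $E_i$ runs through the level sets of $s\mapsto\alpha_{i,s}$. Near a disjoint union, $\Hn$ is \'etale locally the product of the Hilbert schemes of the pieces, and $\Yn$ corresponds to the product of their smoothable components.

The general fiber is reduced, so $\varphi(D)\subseteq\Yn$. Let $D^\circ$ be the preimage of the nonsingular locus of $\Hn$. If $s\mapsto\alpha_{i,s}$ is injective for all but at most one $i$, then the fiber is curvilinear and $\alpha\in D^\circ$. Therefore
\begin{equation}\label{E:codim}
D\setminus D^\circ\text{ has codimension at least $2$ in }D.
\end{equation}

\subsection{The principal branch}

Let $\hat\varphi\colon\hat R\to\hat P$ be the induced map of completions at $\mm$ and $\nn$. We use the standard properties of completions of excellent rings \cite[7.8.3]{EGA}. Since $R$ is regular at $\ker\varphi$, the ring $\hat R$ is regular at $\ker\hat\varphi$. So $\ker\hat\varphi$ contains a unique minimal prime $\bb$ of $\hat R$, and every element of $\bb$ is killed by an element outside $\ker\hat\varphi$. By flatness $\bb$ lies over a minimal prime of $R$, necessarily the ideal of $\Yn$. Hence $\hat R/\bb$ is a branch of $\Yn$ at $t_\beta$, and is a domain of dimension $rn$. This is the \textbf{principal branch}. It does not depend on $w$, since enlarging $w$ only adds parameters on which the family does not depend.

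As $D$ is normal and meets the nonsingular locus, $\varphi$ lifts to a map $\tilde\varphi\colon D\to\tilde\Yn$. We put $\tilde t_\beta=\tilde\varphi(0)$. The complete local ring of $\tilde\Yn$ at $\tilde t_\beta$ is the normalization of $\hat R/\bb$.

\section{The cotangent sheaf along the distraction family}

In this section we compute $M=\Omega_{R/\gf}\otimes_RP$. It is a finite $P$-module of rank $rn$, and $M/\nn M=\mm/\mm^2$.

\subsection{Generators and relations}

Let $\omega=\Hom_P(A,P)$, with basis $\epsilon_j$ dual to the $f_j$. Then $y_{i,j_i}\epsilon_j=\epsilon_{j-e_i}$, where the right side is $0$ if $j_i=0$. These relations present $\omega$ over $P[\xx]$, since the module they present is spanned over $P$ by the $\epsilon_j$.

\begin{lem}\label{lem:split}
We have $M\cong J\otimes_{P[\xx]}\omega$. The element $[d|j]=f_d\otimes\epsilon_j$ reduces modulo $\nn$ to $c^d_j$, up to sign. The $P$-span $N$ of the non-standard $[d|j]$ is a $P[\xx]$-submodule, and $M$ is the direct sum of $N$ and the $P$-span of the standard $[d|j]$.
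\end{lem}

\emph{Proof:} For a $P$-module $W$, the elements of $\Hom_P(M,W)$ are the extensions of our family to the square-zero extension $P\oplus W$. These are classified by
\[
\Hom_{P[\xx]}(J,A\otimes_PW)=\Hom_P(J\otimes_{P[\xx]}\omega,W).
\]
This proves the first assertion, and the case $W=P/\nn$ gives the second.

Equating the actions of $x_i$ on the two factors, we see that $M$ is presented over $P$ by the $[d|j]$ and the relations
\[
[d+e_i|j]-[d|j-e_i]=(\alpha_{i,j_i}-\alpha_{i,d_i})[d|j].
\]
The vectors (head minus tail) of these three terms are negative in the same coordinates, unless $d_i=j_i$; in that case the right side vanishes. So no relation mixes standard and non-standard arrows. Finally, $x_i[d|j]=[d+e_i|j]+\alpha_{i,d_i}[d|j]$ shows that $x_iN\subseteq N$. \qedsymbol

\medskip
Put $\bar M=M/N$. These modules are graded, with all $\alpha_{i,s}$ and $x_i$ of degree one. By the lemma and Nakayama's lemma,
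\begin{equation}\label{E:fibers}
\dim_\gf\bar M/\nn\bar M=\st(\beta),\qquad N=0\ \Leftrightarrow\ \text{condition (a) holds}.
\end{equation}

\subsection{The fine grading}

The syzygies of a monomial ideal are generated by those coming from least common multiples. Hence $M=M_0[\xx]$, where $M_0$ is the $\Lambda$-module generated by the $[d|j]$ with $d\le w$, subject to
\begin{equation}\label{E:rels}
y_{i,d_i}[d|j]=[d+e_i|j]\quad(d_i<w_i),\qquad y_{i,j_i}[d|j]=[d|j-e_i].
\end{equation}
Likewise $N=N_0[\xx]$, where $N_0\subseteq M_0$ is generated by the non-standard arrows. When working in $M_0$ we consider only tails $d\le w$.

Give $\Lambda$ its grading by monomials. Then $M_0$ is graded, the degree $\delta(d,j)$ of $[d|j]$ being
\[
\delta(d,j)_{i,s}=\begin{cases}1&\text{if }j_i<s<d_i,\\-1&\text{if }d_i\le s\le j_i,\\0&\text{otherwise.}\end{cases}
\]
We use the same formula for the \textbf{exits}, by which we mean the pairs $(d,j-e_i)$ with $(d,j)$ an arrow and $j_i=0$.

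Let $M_\mu$ be the part of $M_0$ of degree $\mu$. It is zero unless all $\mu_{i,s}\ge-1$, which we assume from now on. Call an arrow or exit \textbf{admissible} for $\mu$ if $\delta(d,j)\le\mu$. Put $B_i=\{s\mid\mu_{i,s}=-1\}$. Admissibility means that for each $i$,
\begin{equation}\label{E:adm}
\begin{cases}
d_i\le\min B_i\text{ and }j_i\ge\max B_i&\text{if }B_i\ne\emptyset,\\
\mu_{i,s}\ge1\text{ whenever }j_i<s<d_i&\text{if }B_i=\emptyset.
\end{cases}
\end{equation}

\begin{lem}\label{lem:graded}
The space $M_\mu$ is spanned by the elements $[d|j]_\mu=y^{\mu-\delta(d,j)}[d|j]$ for admissible pairs $(d,j)$. The relations say that exits are zero, and that two admissible pairs give the same element if one comes from the other, an arrow, by raising the tail or lowering the head one step.

Multiplication by $y_{i,s}$ is injective on $M_\mu$ if $\mu_{i,s}\ge1$, and also if $B_i\neq\emptyset$ and $s\notin\{\min B_i,\max B_i\}$.
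\end{lem}

\emph{Proof:} The first part is the degree $\mu$ component of the presentation (\ref{E:rels}). In the cases listed in the second part, increasing $\mu_{i,s}$ by one does not change the conditions (\ref{E:adm}). \qedsymbol

\subsection{The torsion submodule}

\begin{prop}\label{prop:torsion}
The torsion submodule of the $P$-module $M$ is $N$, and $\bar M$ is reflexive. Consequently $\st(\beta)\ge rn$, with equality if and only if $\bar M$ is free.
\end{prop}

\emph{Proof: Step 1: $N$ is torsion.} It is enough to show that a non-standard $[d|j]$ vanishes at each $\pp_p$, $p\in\beta$. By (\ref{E:rels}) it is killed by $\prod_{s\le j_i}y_{i,s}$, which is a unit at $\pp_p$ if $p_i>j_i$. If instead $p\le j$, then $f_d\in\pp_p^2$. Locally $\pp_p^2=J^2$, and $J$ kills $\omega$, so $[d|j]$ vanishes again.

\emph{Step 2: a map to $A_0^r$.} Let $g_l=\prod_{s<w_l}y_{l,s}\in J_0$. When $d_i>j_i$, consider the monomial
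\[
u_i(d,j)=y^{\delta(d,j)}\prod_{l\ne i}g_l\ \in\ \Lambda .
\]
If also $d_l>j_l$ for some $l\ne i$, then $g_l$ divides $u_i(d,j)$; this includes exits with $j_l=-1$. For an exit with $j_i=-1$, the monomial $f_d$ divides $u_i(d,j)$. In all these cases $u_i(d,j)\in J_0$.

Define $\psi_i\colon M_0\to A_0$ by sending $[d|j]$ to $u_i(d,j)$ if $d_i>j_i$, and to $0$ otherwise. If $d_i>j_i$, this respects (\ref{E:rels}) by the remarks just made. If $d_i\le j_i$, then $d_l>j_l$ for some $l\ne i$, and both sides of each relation go to zero. So $\psi_i$ is well defined, and it kills all arrows that are not $x_i$-standard. Its image $L_i\subseteq A_0$ is generated by the $u_i(d,j)$ for $x_i$-standard arrows, and these monomials are squarefree. We obtain a surjection
\[
\psi\colon M_0/N_0\longrightarrow L_1\oplus\dots\oplus L_r .
\]

\emph{Step 3: $\psi$ is injective.} We check this in each degree $\mu$. If no $B_i$ is empty, there is no admissible arrow. If $B_i$ is empty and $d_i\le j_i$, we may raise $d_i$ to $j_i+1$ without losing admissibility. So $M_\mu\subseteq N_0$ if two of the $B_i$ are empty.

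Suppose that $B_i$ alone is empty. Put $b=(\min B_l)_{l\ne i}$ and $b'=(\max B_l)_{l\ne i}$, and let $h(p)$ be the number of $s$ with $(p,s)\in\beta$. In any admissible arrow we may raise the tail to $(b,d_i)$ and lower the head to $(b',j_i)$. We may then lower $d_i$ to $h(b)$ and raise $j_i$ to $h(b')-1$. Thus $M_\mu$, if nonzero, is spanned by the resulting element $v=[d|j]_\mu$. If $\mu_{i,s}\ge1$ for all $s\le j_i$, the head can be lowered to an exit, and $v=0$. Otherwise $\mu_{i,s}=0$ for some $s\le j_i$. Then $(b,s)\in\beta$, and $\psi_i(v)=y^\mu\prod_{l\ne i}g_l$ lies outside $\pp_{(b,s)}$, so it is nonzero.

Hence $\bar M\cong\bigoplus L_iA\subseteq A^r$ is torsion-free, and $N$ is the whole torsion submodule.

\emph{Step 4: reflexivity.} We claim that every minimal prime $\qq$ of $L_i$ has height at most one in $A_0$. Write $\qq=(y_{l,s}\mid s\in E_l)$. By (\ref{E:primes}), $(\min E_l)_l\in\beta$. Put $b=(\min E_l)_{l\neq i}$ and $b'=(\max E_l)_{l\ne i}$. There is an $s\in E_i$ with $h(b')\le s<h(b)$. If $h(b')=0$, take $s=\min E_i$. Otherwise use the fact that $u_i(d,j)\in\qq$ for $d=(b,h(b))$ and $j=(b',h(b')-1)$.

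Pass from $(b,s)\in\beta$ to $(b',s)\notin\beta$ one coordinate at a time. We find $p\in\beta$ and $p'\notin\beta$ in $\prod E_l$ that differ in just one coordinate and have $p_i=p'_i=s$. The prime $\pp_p+\pp_{p'}\subseteq\qq$ has height one in $A_0$. If a generator $u_i(d,j)$ of $L_i$ lay outside it, we would have $d_l\le p_l\le p'_l\le j_l$ for all $l\ne i$, and either $s\ge d_i$ or $s\le j_i$. This gives $d\le p$ or $p'\le j$, and both are impossible. The claim follows.

Since $A/L_iA$ is reduced and $A$ is finite and free over $P$, all associated primes of $A/L_iA$ over $P$ have height at most one. By the depth lemma, $L_iA$ has depth at least two at every prime of $P$ of height at least two. So it is reflexive.

Finally, $\bar M$ is graded of rank $rn$, and is minimally generated by $\st(\beta)$ elements by (\ref{E:fibers}). This gives the last assertion. \qedsymbol

\subsection{Passage to patterns}

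\begin{lem}\label{lem:pattern}
Let $\gamma=\beta_E$ be a pattern. After the $y_{i,s}$ with $s\notin E_i$ are inverted, $M_0$ and $N_0$ become the extensions of the corresponding modules for $\gamma$. If $\beta$ satisfies condition \emph{(a)}, or condition \emph{(b)}, then $\gamma$ satisfies the same condition.
\end{lem}

\emph{Proof:} By duality $\omega\cong\Ext^r_{P[\xx]}(A,P[\xx])$, so $M_0\cong J_0\otimes_\Lambda\Ext^r_\Lambda(A_0,\Lambda)$. By Proposition \ref{prop:torsion}, $N_0$ consists of the elements that vanish at all minimal primes of $A_0$. Both descriptions commute with localization and with adjoining Laurent variables, so the first assertion follows from Subsection \ref{SS:patterns}.

Condition (a) says that $N_0=0$. Condition (b) says that $\bar M$ is free over $P$; equivalently, $M_0/N_0$ is a maximal Cohen--Macaulay $A_0$-module. Both properties pass to localizations and are unaffected by Laurent variables. \qedsymbol

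\section{Standard arrows and the principal branch}

We now draw two geometric conclusions from Proposition \ref{prop:torsion}.

\subsection{Linear independence}

\begin{thm}\label{thm:indep}
The nonzero classes of standard arrows are linearly independent in the cotangent space of the principal branch, and hence in that of $\Yn$ at $t_\beta$.
\end{thm}

\emph{Proof:} The derivation $R\to\Omega_{R/\gf}\to M$ extends by continuity to a derivation $\partial\colon\hat R\to M\otimes_P\hat P$. Let $g\in\bb$, and choose $g'$ with $g'g=0$ and $\hat\varphi(g')\ne0$. Since $\hat\varphi(g)=0$, we get $\hat\varphi(g')\,\partial g=0$. The module $\bar M\otimes\hat P$ embeds in a free $\hat P$-module, so $\partial g\in N\otimes\hat P$. Reducing modulo $\nn$, we find that the image of $g$ in $\mm/\mm^2$ is a combination of non-standard arrows. \qedsymbol

\subsection{A sufficient condition for the principal branch to be nonsingular}

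\begin{thm}\label{thm:suff}
If $\st(\beta)=rn$, then $\hat R/\bb$ is a power series ring in $rn$ variables.
\end{thm}

\emph{Proof:} Let $R'=R\otimes_\gf P$, let $\pi\colon R'\to P$ be the $P$-algebra map given by $\varphi$, and let $K=\ker\pi$. Then $K/K^2\cong M$. By Proposition \ref{prop:torsion} we can choose $z_1,\dots,z_{rn}\in K$ that map to a basis of $\bar M$. For $m\ge1$ consider
\[
\theta_m\colon P[Z_1,\dots,Z_{rn}]/(Z)^m\longrightarrow R'/K^m,\qquad Z_k\mapsto z_k.
\]
Over $D^\circ$, the ring $R'$ is smooth over $P$ along the section $\pi$. There $M$ is locally free, so $M=\bar M$, and $\bigoplus K^k/K^{k+1}$ is the symmetric algebra of $M$. Hence $\theta_m$ restricts to an isomorphism of sheaves of algebras on $D^\circ$.

The source of $\theta_m$ is a free $P$-module. By (\ref{E:codim}), its sections over $D^\circ$ extend uniquely to $D$. So restricting to $D^\circ$ and applying $\theta_m^{-1}$ defines compatible $P$-algebra maps $R'\to P[Z]/(Z)^m$. In the limit we obtain
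\[
\rho\colon R'\to P[[Z]],\qquad\rho(z_k)=Z_k,\qquad\rho\equiv\pi\pmod{(Z)} .
\]
Restrict $\rho$ to $R$ and complete, to get $\hat R\to\gf[[\alpha,Z]]$. The kernel is a prime contained in $\ker\hat\varphi$, so it contains $\bb$. Setting $\alpha=0$ gives a map $\hat R/\bb\to\gf[[Z]]$. It is surjective, because it sends $z_k|_{\alpha=0}\in R$ to $Z_k$. Both rings are domains of dimension $rn$, so it is an isomorphism. \qedsymbol

\section{Symmetric cubes}

In this section we translate condition (b) into a condition on the shape of $\beta$, and prove the main theorem.

\subsection{A connectedness lemma}

Call $S\subseteq\NN^m$ \textbf{convex} if $p\le u\le q$ with $p,q\in S$ implies $u\in S$. Connectedness refers to unit steps. For $a\in\NN^m$ put
\[
S^{(a)}=\{p\mid p\in S,\ p+a\in S\}.
\]

\begin{lem}\label{lem:conn}
Let $S$ be convex. Suppose that for every cube $Q$ such that $S\cap Q$ is invariant under the antipodal map, $S\cap Q$ is empty or equal to $Q$. Then each $S^{(a)}$ is empty or connected.
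\end{lem}

\emph{Proof:} The faces of a cube are the cubes contained in it. For a subset $X$ of a cube, let $\chi(X)=\sum(-1)^{\dim C}$, summed over the faces $C\subseteq X$. Consider the property
\begin{equation}\label{E:chi}
\chi(S\cap Q)=1\text{ for every cube $Q$ that meets }S.
\end{equation}

We first prove (\ref{E:chi}) by induction on $\dim Q$. It is clear if $Q\subseteq S$. Otherwise there is a $p\in S\cap Q$ with $\bar p\notin S$. A face $C\subseteq S$ does not contain $\bar p$, so $C$ and $p$ lie in a proper face of $Q$. Hence the sum of $(-1)^{\dim G}$ over the faces $G\supseteq C\cup\{p\}$ is zero. Therefore
\[
\sum_{G\ni p}(-1)^{\dim G}\chi(S\cap G)=0=\sum_{G\ni p}(-1)^{\dim G}.
\]
By induction $\chi(S\cap G)=1$ for $G\ne Q$, so $\chi(S\cap Q)=1$.

Next, convexity and (\ref{E:chi}) pass from $S$ to $S^{(e_l)}$. Convexity is clear. Fix a cube $Q'$ in the coordinates other than $l$, and let $X_s=\{p\in Q'\mid(p,s)\in S\}$. A set with two layers $X,X'\subseteq Q'$ has
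\[
\chi=\chi(X)+\chi(X')-\chi(X\cap X').
\]
So (\ref{E:chi}) gives $\chi(X_s\cap X_{s'})=1$ whenever $X_s$ and $X_{s'}$ are nonempty. The layers of $S^{(e_l)}$ are the sets $X_s\cap X_{s+1}$, and each nonempty one has $\chi=1$. If the layers at $s<s'$ are nonempty, their intersection is $X_s\cap X_{s'+1}$ by convexity, and has $\chi=1$ too. This proves (\ref{E:chi}) for $S^{(e_l)}$. Since $(S^{(a)})^{(e_l)}=S^{(a+e_l)}$, every $S^{(a)}$ is convex and satisfies (\ref{E:chi}).

Finally, suppose that a convex set satisfying (\ref{E:chi}) is disconnected. Take $p,q$ in different components with $\sum|p_l-q_l|$ minimal. By convexity they differ in at least two coordinates. By minimality they are the only points of the set in the smallest cube containing both. This gives $\chi=2$, a contradiction. \qedsymbol

\subsection{Counting standard classes}

Fix a direction $i$, and put $S_{s,s'}=\beta_s\setminus\beta_{s'}$, a convex set. The $x_i$-standard arrows are the pairs
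\[
d=(p,s'),\quad j=(p+a,s),\qquad\text{with } a\in\NN^{r-1},\ s<s',\ p\in S_{s,s'}^{(a)}.
\]
Given a nonzero class of such arrows, choose a member with $s$ minimal, and call $(a,s)\in\beta$ the \textbf{label} of the class. The first assertion below restates the construction of \cite[Section 4]{Hui}.

\begin{lem}\label{lem:labels}
For each $i$, every point of $\beta$ is a label. If $\beta$ has no symmetric cube, then distinct classes have distinct labels, and $\st(\beta)=rn$.
\end{lem}

\emph{Proof:} Let $(a,s)\in\beta$. Then $0\in S_{s,s'}^{(a)}$ for large $s'$. Take the least $s'$ for which $S_{s,s'}^{(a)}$ is nonempty. For every $p$ in this set we have $(p,s'-1)\in\beta$, so the corresponding arrow admits no step in the direction $-e_i$. Hence no translate of such an arrow has its head below level $s$, or leaves $\NN^r$ in the direction $i$. The head of an $x_i$-standard arrow cannot leave $\NN^r$ in another direction before the tail does. So the class is nonzero, with label $(a,s)$.

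Suppose that there is no symmetric cube, and that two classes have label $(a,s)$. Represent them by $p\in S_{s,s'}^{(a)}$ and $q\in S_{s,s''}^{(a)}$ with $s'\le s''$. The second set contains the first, and is connected by Lemma \ref{lem:conn}. So the second class contains the arrow from $(p,s'')$ to $(p+a,s)$. If $s''>s'$, then $(p,s''-1)\notin\beta$, so this class is zero or has a member with smaller $s$. Thus $s''=s'$, and the classes coincide. \qedsymbol

\begin{lem}\label{lem:cube}
If $\beta$ has a symmetric cube, then both \emph{(a)} and \emph{(b)} fail.
\end{lem}

\emph{Proof:} Take $w$ large enough that the box contains $Q\times\{s,s'\}$. By Lemma \ref{lem:pattern} we may replace $\beta$ by its pattern on this set. Then $s=0$, $s'=1$, each factor of $Q$ is $\{0\}$ or $\{0,1\}$, and $S=\beta_0\setminus\beta_1$ is a nonempty, proper, convex, antipodally invariant subset of $Q$.

Let $p$ be minimal in $S$, so that $\bar p$ is maximal. We have $p\ne0$, since otherwise $S=Q$ by convexity. The point $(p,1)$ is minimal outside $\beta$, and $(\bar p,0)$ is maximal in $\beta$. So the arrow between them cannot be moved, and its class is nonzero. It is non-standard because $p\neq0$. Thus (a) fails.

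Now let $C$ be a face of $Q$ of largest dimension contained in $S$, with least vertex $q$ and greatest vertex $q+a$. The arrow from $(q,1)$ to $(q+a,0)$ admits no step in the direction $\pm e_i$, since $(q,0)\in\beta$ and $(q+a,1)\notin\beta$. A translation in another direction would, by convexity, give a larger face in $S$. So this arrow is by itself a nonzero class with label $(a,0)$. The opposite face $\bar C\ne C$ gives a second such class. With the first part of Lemma \ref{lem:labels}, this shows that $\st(\beta)>rn$. \qedsymbol

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For a basis set $\beta$ in any number of variables, the following are equivalent.
\begin{enumerate}
\item The principal branch of $\Yn$ at $t_\beta$ is nonsingular.
\item The normalization $\tilde\Yn$ is nonsingular at $\tilde t_\beta$.
\item $\st(\beta)=rn$.
\item $\beta$ has no symmetric cube.
\end{enumerate}
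If they fail, then $\Yn$ is singular at $t_\beta$.
\end{thm}

\emph{Proof:} The implication (1) $\Rightarrow$ (2) is immediate, (3) $\Rightarrow$ (1) is Theorem \ref{thm:suff}, and (3) $\Leftrightarrow$ (4) follows from Lemmas \ref{lem:labels} and \ref{lem:cube}.

Assume (2). Near the origin of $D$ the sheaf $\tilde\varphi^*\Omega_{\tilde\Yn}$ is free of rank $rn$, so the natural map $M\to\tilde\varphi^*\Omega_{\tilde\Yn}$ factors through $\bar M$ there. It is an isomorphism on $D^\circ$. Since $\bar M$ is reflexive, (\ref{E:codim}) shows that $\bar M\cong\tilde\varphi^*\Omega_{\tilde\Yn}$ near the origin. Now (\ref{E:fibers}) gives (3).

The last assertion follows from Theorem \ref{thm:indep}. \qedsymbol

\medskip
We can now answer the question that follows Corollary 10.3.2 of \cite{Hui}.

\begin{cor}\label{cor:question}
In any number of variables, $\Hn$ is nonsingular at $t_\beta$ if and only if every non-standard arrow has zero class.
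\end{cor}

\emph{Proof:} If (a) holds, there is no symmetric cube by Lemma \ref{lem:cube}, so (b) holds by Lemma \ref{lem:labels}. Conditions (a) and (b) together are equivalent to nonsingularity. \qedsymbol

\section{The tangent space of $\Yn$ in three variables}

Throughout this section $r=3$, and $\tau=\{1,x_1,x_2,x_3\}$. We show that the non-standard arrows also survive on $\Yn$, by reducing the question to the single basis set $\tau$.

\subsection{The main lemma}

\begin{lem}\label{lem:ass}
Every associated prime of the $\Lambda$-module $N_0$ has the form $\qq=(y_{i,s}\mid s\in E_i)$, with $|E_i|=2$ for all $i$ and $\beta_E=\tau$. Moreover $\qq\,(N_0)_\qq=0$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:ass}}

Because $N_0$ is finely graded, $\qq$ is generated by variables. It contains $J_0$, so it determines a pattern. By Lemma \ref{lem:pattern} we may pass to that pattern, and assume that $\qq$ contains all the variables. Then some nonzero $v\in N_0\cap M_\mu$ is killed by every variable. Lemma \ref{lem:graded} gives $\mu\le0$. Since $v\in N_0$, at least two of the sets $B_i$ are empty, say $B_1$ and $B_2$. Thus $\mu_{1,s}=\mu_{2,s}=0$ for all $s$. We write $\one$ for a vector of ones.

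\subsubsection{The case $\mu=0$ does not occur}
Here an arrow is admissible if and only if $d\le j+\one$. So $M_\mu$ is spanned by the elements $v_j=[j+\one|j]$, and each admissible arrow with head $j$ gives $v_j$. If $j+e_2\in\beta$, then $v_j=[j+\one|j+e_2]_\mu=v_{j+e_2}$. So we may assume $j+e_2\notin\beta$. Then
\[
v_j=[j+e_2|j]_\mu=[j+e_2|j-e_1]_\mu,
\]
which is $0$ or $v_{j-e_1}$. By induction on $j_1$, all the $v_j$ vanish.

\subsubsection{A spanning set}
We therefore have $B_3\ne\emptyset$. Put $b=\min B_3$ and $b'=\max B_3$, and let $\lambda=\beta_b\supseteq\lambda'=\beta_{b'}$ be the slices in the third direction. By raising tails and lowering heads, we see that $M_\mu$ is spanned by the elements
\[
a_u=[(u,b)\,|\,(u-\one,b')]_\mu,\qquad u\in\NN^2\setminus\lambda,\quad u-\one\in\lambda'.
\]
In particular $\lambda'\ne\emptyset$.

Consider the lattice path, with steps $e_1$ and $-e_2$, that runs from the second axis to the first along the boundary of $\lambda'+[0,1]^2$. None of its points lies in $\lambda'$. Its points other than the two ends are exactly the $u\notin\lambda'$ with $u-\one\in\lambda'$. Call a point of the path a \textbf{cut} if it belongs to $\lambda$, and put $a_u=0$ if $u$ is an end that is not a cut.

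If $u<u'$ are neighbors on the path and neither is a cut, then
\[
a_u=[(u,b)\,|\,(u'-\one,b')]_\mu=a_{u'}.
\]
So $M_\mu$ is spanned by one element for each maximal run of non-cuts that lies between two cuts. Write $v$ as a combination of these. Choose a run whose coefficient $c$ is nonzero, and let $q$ and $q'$ be the cuts just before and just after it.

\subsubsection{A linear functional}
Suppose that $\Lambda$ has a variable $y$ other than
\begin{equation}\label{E:six}
y_{1,q_1},\ y_{1,q'_1},\ y_{2,q_2},\ y_{2,q'_2},\ y_{3,b},\ y_{3,b'},
\end{equation}
and let $\nu$ be the degree of $yv$. Let $(d,j)$ be an arrow or exit that is admissible for $\nu$. Since $q\in\lambda\setminus\lambda'$, we have $(d_1,d_2)\not\le q$ and $(j_1,j_2)\not\ge q$. By (\ref{E:adm}), neither $j_1<q_1<d_1$ nor $j_2<q_2<d_2$ holds. So exactly one of the following is true:
\[
d_1>q_1\text{ and }j_1\ge q_1;\qquad\qquad d_1\le q_1,\ j_2\ge q_2\text{ and }j_1<q_1.
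\]
Put $\ell_q(d,j)=1$ in the first case and $0$ in the second. This value is determined by the tail alone, and also by the head alone. It is $0$ on exits with $j_1=-1$ and $1$ on exits with $j_2=-1$, and no exit with $j_3=-1$ is admissible. The same holds for $q'$. By Lemma \ref{lem:graded}, $\ell_q-\ell_{q'}$ is a well-defined functional on $M_\nu$.

On the arrow defining $a_u$, the function $\ell_q$ equals $1$ exactly when $u$ comes after $q$ on the path, and likewise for $q'$. Hence $(\ell_q-\ell_{q'})(yv)=c\ne0$, contradicting $yv=0$.

\subsubsection{Conclusion}
All variables are therefore among (\ref{E:six}), and so every $w_i\le2$. A point $u$ of the chosen run satisfies $q_1<u_1\le q'_1$ and $q'_2<u_2\le q_2$. This forces $q=(0,1)$, $u=(1,1)$ and $q'=(1,0)$. Hence $\lambda=\{0,e_1,e_2\}$ and $\lambda'=\{0\}$, that is, $\beta=\tau$ and $w=(2,2,2)$.

For this $\beta$, what we have proved shows that $N_0$ has no associated prime other than $\qq$, so it has finite length. By the injectivity in Lemma \ref{lem:graded}, applied to powers of a variable, every degree $\mu$ of $N_0$ satisfies $\mu\le0$, and each $B_i$ is empty or $\{0,1\}$. At least two $B_i$ are empty, and $\mu\ne0$. So $N_0$ is concentrated in total degree $-2$, and $\qq N_0=0$. \qedsymbol

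\subsection{Example: $\beta=\{1,x_1,x_2,x_3\}$}\label{SS:tau}

For $\beta=\tau$, the tangent space of $\Hn$ consists of the linear maps from quadratic forms to linear forms \cite[Section 5.3]{Hui}. The tangent space of $\Yn$ is a $\mathrm{GL}_3$-stable subspace, and in particular a sum of weight spaces. By Theorem \ref{thm:indep}, it contains all vectors whose weight has just one negative coordinate. One of these is $g\mapsto g(1,0,0)\,x_3$. So it contains the translates $g\mapsto g(1,c,0)\,x_3$ for all $c\in\gf$. Taking the coefficient of $c$, we get the vector dual to the arrow from $x_1x_2$ to $x_3$. The other two non-standard vectors follow by symmetry. Thus $T_{t_\tau}\Yn=T_{t_\tau}\Hn$.

\subsection{The main theorem in three variables}

\begin{thm}\label{thm:three}
For every basis set $\beta$ in three variables, $T_{t_\beta}\Yn=T_{t_\beta}\Hn$.
\end{thm}

\emph{Proof:} We show that the surjection $M\to\varphi^*\Omega_\Yn$ is an isomorphism; the theorem is its fiber at the origin. The kernel $K$ is torsion, so $K\subseteq N$. Suppose that $K\ne0$, and let $\qq_0\subset P$ be an associated prime of $K$.

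The associated primes of $N$ over $P$ are the contractions of those over $P[\xx]$. So $\qq_0=\qq P[\xx]\cap P$ for some $\qq$ as in Lemma \ref{lem:ass}, and $\qq_0$ is generated by the three differences $\alpha_{i,s}-\alpha_{i,s'}$ with $E_i=\{s,s'\}$. Different primes $\qq$ have different contractions, all of height three. The submodule $\qq_0N\subseteq\qq N$ vanishes at $\qq P[\xx]$, so none of its associated primes over $P$ is contained in $\qq_0$. Thus $\qq_0N_{\qq_0}=0$. As $N$ is a direct summand of $M$, it follows that $N_{\qq_0}$ embeds in the fiber $M\otimes\kappa(\qq_0)$.

Let $\alpha$ be a general closed point of $V(\qq_0)$. The scheme $\varphi(\alpha)$ is the disjoint union of a translate of $\Spec\gf[\xx]/I_\tau$ and of translated monomial schemes in at most two variables. The latter are compound boxes, hence nonsingular points of their Hilbert schemes. By Subsections \ref{SS:patterns} and \ref{SS:tau}, $\Yn$ and $\Hn$ have the same tangent space at $\varphi(\alpha)$. Therefore $M\to\varphi^*\Omega_\Yn$ is bijective on the fibers at general closed points of $V(\qq_0)$, and so on the fiber at $\qq_0$. This forces $K_{\qq_0}=0$, a contradiction. \qedsymbol

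\begin{cor}\label{cor:three}
For a basis set $\beta$ in three variables, $\Yn$ is nonsingular at $t_\beta$ if and only if $\beta$ is a compound box. Otherwise $\dim T_{t_\beta}\Yn\ge3n+6$, and $\tilde\Yn$ is singular at $\tilde t_\beta$.
\end{cor}

\emph{Proof:} The first two assertions follow from Theorem \ref{thm:three} and the corresponding results for $\Hn$ \cite{Hui,JRS}. If $\Hn$ is singular at $t_\beta$, then $N\ne0$ by Corollary \ref{cor:question}, so $\tau$ is a pattern of $\beta$ by Lemma \ref{lem:ass}. This gives a symmetric cube, and Theorem \ref{thm:main} applies. \qedsymbol

\section{Four or more variables}\label{S:examples}

We end with examples showing that for $r\ge4$ condition (b) is much weaker than condition (a), and that Theorem \ref{thm:three} fails.

\subsection{Example: triangle-free graphs}

\begin{prop}\label{prop:graphs}
Suppose that each minimal generator of $I_\beta$ involves at most two variables, and let $\Gamma$ be the graph formed by the pairs that occur. If $\Gamma$ has no triangle, then the principal branch at $t_\beta$ is nonsingular.
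\end{prop}

\emph{Proof:} The hypotheses pass to patterns, since the supports of generators can only shrink. If there is a symmetric cube, we may therefore take $\beta$, $Q$ and $S$ as in the proof of Lemma \ref{lem:cube}. There we saw that $0\notin S$, and that a minimal $p\in S$ gives a minimal generator $(p,1)$. So $p=e_l$ for a neighbor $l$ of $i$. The point $\bar e_l\in S$ lies above a minimal point $e_{l'}$ of $S$, where $l'\ne l$ is another neighbor of $i$.

Both $\bar e_l$ and $\bar e_{l'}$ lie in $\beta_0$. So a generator dividing the top vertex of $Q$ would involve both $x_l$ and $x_{l'}$, and would complete a triangle. Hence the top vertex lies in $\beta_0$, and therefore in $S$. By symmetry $0\in S$, a contradiction. Now apply Theorem \ref{thm:main}. \qedsymbol

\medskip
For $I_\beta=(x_1^2,\dots,x_r^2)+(x_ix_l\mid il\in\Gamma)$ the converse holds too, since a triangle gives the pattern $\tau$. On the other hand, $\Hn$ is singular at such a point whenever $\Gamma$ has an induced path on four vertices, by Lemma \ref{lem:pattern} and the next example.

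\subsection{Example: $\beta=\{1,x_1,x_2,x_3,x_4,x_1x_3,x_1x_4,x_2x_4\}$ and its dilations}

Let $r\ge4$. Choose positive integers $m_i$, put $X_i=x_i^{m_i}$ and $m=\prod m_i$, and define $\beta$ by
\[
I_\beta=(X_1^2,X_2^2,X_3^2,X_4^2,\ X_1X_2,X_2X_3,X_3X_4,\ X_5,\dots,X_r).
\]
Then $n=8m$. The case $r=4$, $m=1$ belongs to the study of $\mathrm{Hilb}^8$ in \cite{CEVV}. Our argument uses the bicanonical module $\Sym^2\omega$ of \cite{JRS}.

\begin{prop}
For these basis sets, $\Yn$ is nonsingular at $t_\beta$, while $\dim T_{t_\beta}\Hn=rn+m$.
\end{prop}

\emph{Proof:} We have $\st(\beta)=rn$ by Proposition \ref{prop:graphs}. Suppose first that $m=1$. A nonzero non-standard class contains an arrow with tail $x_1x_2$, $x_2x_3$ or $x_3x_4$, and with head prime to the tail. Apart from the arrow from $x_2x_3$ to $x_1x_4$, which cannot be moved, each such arrow can be raised along one variable of its tail and then pushed out along the other. So there is exactly one nonzero non-standard class.

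In general, the tangent space is obtained from the one for $m=1$ by the flat extension $\gf[X]\subseteq\gf[\xx]$. Using the basis of monomials outside $(X_1,\dots,X_r)$, we see that the set of negative coordinates of a weight is preserved. Hence the non-standard part has dimension $m$. It consists of the deformations over $\gf[\varepsilon]$, $\varepsilon^2=0$, that replace $X_2X_3$ by
\begin{equation}\label{E:deform}
X_2X_3-\varepsilon gX_1X_4,
\end{equation}
with $g$ in the span of these monomials. As $T_{t_\beta}\Yn$ is a sum of weight spaces, it suffices to show that (\ref{E:deform}) is not tangent to $\Yn$ when $g\ne0$.

Consider the quotient of $\gf[X,u]$ in which $X_2X_3$ is replaced by $X_2X_3-uX_1X_4$. It is free of rank $8$ over $\gf[u]$. Let $\omega_u$ be its $\gf[u]$-dual, and let $\xi,\eta,\zeta,\lambda_i$ be the basis elements dual to $X_1X_3$, $X_2X_4$, $X_1X_4$, $X_i$. Then $\xi,\eta,\zeta$ generate $\omega_u$, and multiplication by $(X_1,X_2,X_3,X_4)$ sends
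\[
\xi\mapsto(\lambda_3,0,\lambda_1,0),\quad\eta\mapsto(0,\lambda_4,0,\lambda_2),\quad\zeta\mapsto(\lambda_4,u\lambda_3,u\lambda_2,\lambda_1).
\]
In $W=\Sym^2_{\gf[X,u]}\omega_u$ we have the twelve relations $(X_i\theta)\theta'=\theta(X_i\theta')$, for $i\le4$ and distinct $\theta,\theta'\in\{\xi,\eta,\zeta\}$. They show that all products $\lambda_i\theta$ vanish except possibly $\lambda_3\xi$ and $\lambda_2\eta$, and that these two are killed by $u$. They are also killed by every $X_i$, because $X_i\lambda_l=0$ for $i\ne l$ and $X_l\lambda_l=X_1\lambda_1$. Hence $(X)W$ is a quotient of $\gf^2$, and $W/(X)W$ is a quotient of $\gf[u]^6$.

The deformation (\ref{E:deform}) is the pullback of this family along the map $\gf[X,u]\to\gf[\xx,\varepsilon]$ with $u\mapsto\varepsilon g$. The ideal is perfect of grade $r$ and its grade is preserved, so its resolution pulls back, and with it the canonical module $\Ext^r$. Therefore the bicanonical module of (\ref{E:deform}) is $W\otimes\gf[\xx,\varepsilon]$. For $g\neq0$ its dimension is at most
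\[
12m+2\dim_\gf\gf[\xx,\varepsilon]/(X,\varepsilon g)<16m=2n.
\]
In the same way, the bicanonical module at $t_\beta$ has dimension at most $n$.

The bicanonical modules are the fibers of a coherent sheaf on $\Hn$ whose formation commutes with base change, and this sheaf has rank $n$ at reduced subschemes. So its restriction to the variety $\Yn$ is locally free of rank $n$ near $t_\beta$. Along a tangent vector of $\Yn$ it therefore has dimension $2n$, which excludes (\ref{E:deform}). \qedsymbol

\subsection{The remaining question}\label{SS:open}

By Theorem \ref{thm:main}, $\Yn$ is nonsingular at $t_\beta$ if and only if $\beta$ has no symmetric cube and $\Yn$ has only one branch at $t_\beta$. The second condition follows from the first when $r\le3$, and it holds in the examples just given. We have not been able to decide whether it follows from the first in general.

\begin{thebibliography}{99}

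\bibitem{AC} K.~Altmann and J.~A.~Christophersen, \emph{Cotangent cohomology of Stanley--Reisner rings}, Manuscripta Math. \textbf{115} (2004), 361--378.

\bibitem{BCDK} H.-J.~Bandelt, V.~Chepoi, A.~Dress and J.~Koolen, \emph{Combinatorics of lopsided sets}, European J. Combin. \textbf{27} (2006), 669--689.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray, \emph{Hilbert schemes of 8 points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem{Hai} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{Har} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem{Hui} M.~Huibregtse, \emph{The cotangent space at a monomial ideal of the Hilbert scheme of points of an affine space}, arXiv:math/0506575.

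\bibitem{Iar} A.~Iarrobino, \emph{Reducibility of the families of 0-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.

\bibitem{Jel} J.~Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem{JRS} J.~Jelisiejew, R.~Ramkumar and A.~Sammartano, \emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage}, arXiv:2409.17009.

\bibitem{Law} J.~Lawrence, \emph{Lopsided sets and orthant-intersection by convex sets}, Pacific J. Math. \textbf{104} (1983), 155--173.

\bibitem{RS} R.~Ramkumar and A.~Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\mathbf{P}^3$}, arXiv:1910.07662.

\bibitem{Sch} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\end{thebibliography}

\end{document}
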